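\documentclass[12pt]{amsart}
\usepackage{enumerate, amssymb}
\usepackage[colorlinks, bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Weak-2-local isometries]{Weak-$2$-local isometries on function spaces and on the Gurari\u{\i} space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04, 46J10; Secondary 46B20, 46E15, 46H05, 47B49}
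\keywords{$2$-local isometries, Kowalski-S{\l}odkowski theorem, function algebras, Lipschitz functions, Gurari\u{\i} space}

\begin{abstract}
We prove a topological variant of the Kowalski-S{\l}odkowski theorem: a continuous complex function on a unital Banach algebra separates every two elements with invertible difference if and only if it is a character followed by a continuous injection. With this result and a self-adjoint counterpart we show that weak-2-local isometries are linear on every closed subalgebra and every closed self-adjoint subspace of $C_0(L)$, and on $\Lip(E)$, with the maximum or the sum norm, for every metric space $E$. No assumption on the surjective isometries is needed.

Linearity does not extend to all separable Banach spaces: the Gurari\u{\i} space admits a nonlinear 2-local isometry. This answers a question of M. Mori. We also construct, for each $n$, an $n$-local automorphism of a $C(K)$ space which is not an $(n+1)$-local isometry, which answers a problem of O. Hatori, T. Miura, H. Oka and H. Takagi in the negative.
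\end{abstract}

\maketitle

\section{Introduction}

Scalars are complex unless otherwise stated. For Banach spaces $X$ and $Y$ we write $\Iso(X,Y)$ for the set of linear isometries of $X$ onto $Y$, and $B_X$ for the closed unit ball of $X$. A map $\Delta:X\to Y$, not assumed linear, is an \emph{$n$-local isometry} if on each set of at most $n$ points it agrees with some member of $\Iso(X,Y)$. The \emph{$n$-local automorphisms} of an algebra are defined in the same way; for $n=2$ the idea goes back to P. \v{S}emrl \cite{Sem}. We call $\Delta$ a \emph{weak-2-local isometry} if for all $x,y\in X$ and $\phi\in Y^*$ there is $T\in\Iso(X,Y)$ such that
$$\phi\Delta(x)=\phi T(x)\quad\hbox{and}\quad \phi\Delta(y)=\phi T(y).$$
The basic question is whether such maps must be linear.\smallskip

Given a metric space $E$, let $\Lip(E)$ be the algebra of bounded Lipschitz functions on $E$, and let $L(f)$ be the Lipschitz constant of $f$. The two usual norms are
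$$\|f\|_{L}=\max\{\|f\|_\infty,L(f)\}\quad\hbox{and}\quad\|f\|_s=\|f\|_\infty+L(f).$$
A surjective linear isometry between two such algebras is \emph{canonical} if it has the form $f\mapsto\tau\, f\circ\varphi$, with $\tau$ in the unit circle $\T$ and $\varphi$ a surjective isometry of the metric spaces.\smallskip

L. Li, A.M. Peralta, L. Wang and Y.-S. Wang \cite{LPWW} proved that weak-2-local isometries between uniform algebras are linear. They obtained the same conclusion for Lipschitz algebras under the hypothesis that all surjective linear isometries are canonical, a hypothesis already present in the work of A. Jim\'enez-Vargas and M. Villegas-Vallecillos \cite{JV}. O. Hatori and S. Oi \cite{HO} verified it for the norm $\|.\|_s$ on compact metric spaces. For the norm $\|.\|_L$ it fails even for a space with two points (see \cite{Wea}).\smallskip

The tool in \cite{LPWW} is a spherical variant of the Kowalski-S{\l}odkowski theorem, which concerns homogeneous functions $\Delta$ on a unital Banach algebra such that
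\begin{equation}\label{eq spherical}
\Delta(x)-\Delta(y)\in\T\,\sigma(x-y)\quad\hbox{for all }x,y,
\end{equation}
where $\sigma$ denotes the spectrum. S. Oi \cite{Oi} later replaced homogeneity by $\Delta(0)=0$, and proved that $\Delta$ is then linear or conjugate linear, with $\overline{\Delta(1)}\Delta$ multiplicative. This method needs a unit. In $C_0(\R)$, for instance, $\T\,\sigma(f)$ is the closed disc of radius $\|f\|$, so every 1-Lipschitz function satisfies \eqref{eq spherical}.\smallskip

M. Mori \cite{Mori} considered maps which agree at each pair of points with a surjective, not necessarily linear, isometry. He showed that they are affine when the extreme points of $B_X$ span a dense real subspace, gave a non-affine example on a non-separable space, and asked the following.

\begin{problem}\label{pb Mori}\cite[\S 2]{Mori} Is every such map on a separable Banach space affine?
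\end{problem}

An older problem is due to Hatori, Miura, Oka and Takagi.

\begin{problem}\label{pb HMOT}\cite[Problem 3.13]{HMOT} On a uniform algebra, must a 2-local isometry (or automorphism) be 3-local? Must an $n$-local isometry be $(n+1)$-local?
\end{problem}

In Section \ref{sec:top} we show that \eqref{eq spherical} can be reduced to two of its qualitative consequences. If $\Delta$ is continuous and $\Delta(x)\neq\Delta(y)$ whenever $x-y$ is invertible, then $\Delta=h\circ\chi$ for a character $\chi$ and a continuous injection $h:\C\to\C$, and conversely (Theorem \ref{t top KS}). This contains the variants in \cite{LPWW} and \cite{Oi}. Since nothing is required of the size of $\Delta(x)-\Delta(y)$, the method also applies without a unit: weak-2-local isometries are linear on every closed subalgebra of $C_0(L)$, where $L$ is any locally compact Hausdorff space (Theorem \ref{t subalgebras}).\smallskip

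In Section \ref{sec:sa} we prove a variant in which the product is replaced by a conjugation. It gives linearity on every closed self-adjoint subspace of $C_0(L)$ (Theorem \ref{t selfadjoint}), and it removes the hypothesis from the Lipschitz theorem of \cite{LPWW}: for every metric space $E$ and for both norms, every weak-2-local isometry on $\Lip(E)$ is linear (Theorem \ref{t Lip}).\smallskip

The last two sections mark the limits of these results. One could hope that 2-local isometries, at least, are linear on every separable Banach space. We show that this fails for the Gurari\u{\i} space, real or complex (Theorem \ref{t Gurarii}), so Problem \ref{pb Mori} has a negative answer even when the interpolating isometries are required to be linear. Problem \ref{pb HMOT} also has a negative answer, for every $n$ (Theorem \ref{t nlocal}). The preprint version of \cite{LPWW} presents linearity as a positive answer to this problem, but our examples are linear and multiplicative.

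\section{A topological variant of the Kowalski-S{\l}odkowski theorem}\label{sec:top}

A \emph{character} is a non-zero multiplicative linear functional. We shall use the classical theorem, but none of its later variants.

\begin{theorem}\label{t KS}{\rm(Kowalski-S{\l}odkowski \cite{KS})} If $A$ is a complex Banach algebra and $f:A\to\C$ satisfies $f(0)=0$ and $f(x)-f(y)\in\sigma(x-y)$ for all $x,y\in A$, then $f$ is linear and multiplicative. $\hfill\Box$
\end{theorem}

The idea is to apply this theorem, not to $\Delta$, but to a function whose graph is a level set of $\Delta$.

\begin{lemma}\label{l level} Let $A$ be a unital Banach algebra, let $\Delta:A\to\C$ be continuous, and let $W\subseteq\C$ be open. Suppose that $x-y$ is not invertible whenever $\Delta(x)=\Delta(y)\in W$. Then for each $c\in W\cap\Delta(A)$ there are a character $\chi$ and $\mu\in\C$ such that $\Delta^{-1}(c)=\chi^{-1}(\mu)$.
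\end{lemma}

\begin{proof} Put $k_x(\lambda)=\Delta(x-\lambda1)$ and $U=\{x\in A: c\in k_x(\C)\}$. The set $U$ is not empty. Non-zero scalars are invertible, so $k_x$ is injective on the open set $k_x^{-1}(W)$. In particular, for $x\in U$ there is a unique $f(x)\in\C$ with $k_x(f(x))=c$. For $x,y\in U$ the element $(x-f(x)1)-(y-f(y)1)$ is not invertible, that is,
\begin{equation}\label{eq f}
f(x)-f(y)\in\sigma(x-y).
\end{equation}

The set $U$ is closed. Indeed, $f$ is 1-Lipschitz by \eqref{eq f}. If $x_n\in U$ and $x_n\to x$, then $f(x_n)$ converges to some $\lambda$, and $k_x(\lambda)=c$ by continuity.\smallskip

The set $U$ is also open. Let $x\in U$, and take a closed disc $D\subseteq k_x^{-1}(W)$ with centre $\lambda_0=f(x)$ and radius $r>0$. The loops
$$\T\ni\zeta\mapsto k_x(\lambda_0+r\zeta)-k_x(\lambda_0-tr\zeta)\qquad(0\le t\le1)$$
avoid $0$. The loop with $t=1$ is an odd function of $\zeta$, so it has odd winding number. Taking $t=0$, we see that $k_x|_{\partial D}$ has non-zero winding number about $c$. By compactness of $\partial D$, for $y$ close to $x$ we have $|k_y-k_x|<|k_x-c|$ on $\partial D$. Then $k_y|_{\partial D}$ has the same winding number about $c$, and hence $c\in k_y(D)$.\smallskip

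Thus $U=A$. By \eqref{eq f} and Theorem \ref{t KS}, the map $\chi=f-f(0)$ is linear and multiplicative, and $\chi(1)\in\sigma(1)=\{1\}$. Finally, $\Delta^{-1}(c)=f^{-1}(0)=\chi^{-1}(-f(0))$.
\end{proof}

\begin{theorem}\label{t top KS} Let $A$ be a unital Banach algebra. For a continuous map $\Delta:A\to\C$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $\Delta(x)\neq\Delta(y)$ whenever $x-y$ is invertible;
\item $\Delta=h\circ\chi$, where $\chi$ is a character and $h:\C\to\C$ is continuous and injective.
\end{enumerate}
\end{theorem}

\begin{proof} Characters do not vanish on invertible elements, so $(b)$ implies $(a)$. Assume $(a)$. By Lemma \ref{l level} with $W=\C$, each non-empty level set of $\Delta$ is a level set of a character. Two distinct characters are linearly independent, so each level set of one meets each level set of the other. Since the level sets of $\Delta$ are disjoint, they all come from one character $\chi$. Hence $\Delta(x)=\Delta(\chi(x)1)$ for all $x$. The map $h(\lambda)=\Delta(\lambda1)$ is continuous, and it is injective by $(a)$.
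\end{proof}

\begin{remark} Condition \eqref{eq spherical} implies that $\Delta$ is 1-Lipschitz and satisfies $(a)$. Applied to scalars, it shows that $h$ is an isometry of the plane. If $\Delta(0)=0$, then $\Delta=\tau\chi$ or $\Delta=\tau\overline{\chi}$ with $\tau\in\T$, which is Oi's theorem.

Continuity cannot be omitted from Theorem \ref{t top KS}, as any injection of the algebra $\C^2$ into $\C$ shows. Nor can the target be enlarged to $\R^3$: the map $(z,w)\mapsto(z,\re w)$ satisfies $(a)$ and does not factor through a character of $\C^2$.
\end{remark}

Let $\Gamma$ be a set of linear functionals on a vector space $X$. We say that $\Delta:X\to\C$ is \emph{2-locally in $\C\Gamma$} if for all $x,y\in X$ there are $c\in\C$ and $\gamma\in\Gamma$ with $\Delta(x)=c\gamma(x)$ and $\Delta(y)=c\gamma(y)$. Such a map is \emph{homogeneous}: $\Delta(\lambda x)=\lambda\Delta(x)$ for all $\lambda\in\C$. Note that a homogeneous function is determined by the set on which it equals $1$.\smallskip

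The next result needs no unit and puts no restriction on the scalars $c$. The passage to the quotient $\Delta(ax)/\Delta(x)$ is borrowed from the Gleason-Kahane-\.Zelazko theorem for modules of J. Mashreghi and T. Ransford \cite{MR}.

\begin{proposition}\label{p nonunital} Let $A$ be a Banach algebra, unital or not, and let $\Gamma$ be the set of its multiplicative linear functionals. If $\Delta:A\to\C$ is continuous and 2-locally in $\C\Gamma$, then $\Delta\in\C\Gamma$.
\end{proposition}

\begin{proof} Let $A^+=A\oplus\C1$ be the unitization. Each element of $\Gamma$ extends to a character of $A^+$. The hypothesis, applied to the pairs $(axy,ayx)$ and $(x,x^2)$ and $(y,yx)$, gives for $x,y\in A$ and $a\in A^+$
\begin{equation}\label{eq three}
\begin{gathered}
\Delta(axy)=\Delta(ayx),\\
\Delta(x)\ne0\Rightarrow\Delta(x^2)\neq0,\qquad \Delta(yx)\neq0\Rightarrow\Delta(y)\neq0.
\end{gathered}
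\end{equation}

We may assume that $\Delta\not\equiv0$. Given $x$ with $\Delta(x)\neq0$, define $F(a)=\Delta(ax)/\Delta(x)$ for $a\in A^+$. If $F(a)=F(b)\neq0$, then
$$c\,\chi(a)\chi(x)=c\,\chi(b)\chi(x)\neq0$$
for some $c\in\C$ and some character $\chi$ of $A^+$, so $a-b$ is not invertible. We apply Lemma \ref{l level} with $W=\C\setminus\{0\}$. Since $F(1)=1$, we obtain a character $\chi_x$ of $A^+$ with $F^{-1}(1)=\chi_x^{-1}(1)$. By homogeneity $F=\chi_x$, that is,
\begin{equation}\label{eq module}
\Delta(ax)=\chi_x(a)\Delta(x)\qquad(a\in A^+).
\end{equation}

Fix one such $x$. By \eqref{eq three} and \eqref{eq module}, $\chi_x(x)\neq0$. Let $y\in A$ satisfy $\chi_x(y)\neq0$. Then $\Delta(xy)=\Delta(yx)\neq0$, so $\Delta(y)\neq0$ and $\chi_y$ is defined. For $a\in A^+$ we have
$$\chi_x(a)\Delta(yx)=\Delta(ayx)=\Delta(axy)=\chi_y(a)\Delta(xy),$$
whence $\chi_y=\chi_x$. It follows that $\chi_x(y)\Delta(x)=\Delta(yx)=\Delta(xy)=\chi_x(x)\Delta(y)$. Thus $\Delta=\frac{\Delta(x)}{\chi_x(x)}\chi_x$ on the dense set $\{y\in A:\chi_x(y)\neq0\}$, and by continuity on all of $A$.
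\end{proof}

In \cite{LPWW} the passage from isometries to functionals uses an explicit description of the surjective isometries. Testing against extreme points makes this unnecessary. We write $\delta_t$ for evaluation at $t$.

\begin{lemma}\label{l extreme} Let $X\neq\{0\}$ be a closed subspace of $C_0(L)$, let $\Delta:X\to Y$ be a weak-2-local isometry, and let $\phi$ be an extreme point of $B_{Y^*}$. Then $\phi\circ\Delta$ is continuous and 2-locally in $\C\{\delta_t|_X:t\in L\}$.
\end{lemma}

\begin{proof} Given $x,y\in X$, choose $T\in\Iso(X,Y)$ as in the definition. Then $|\phi\Delta(x)-\phi\Delta(y)|=|\phi T(x-y)|\le\|x-y\|$. Moreover $\phi\circ T$ is an extreme point of $B_{X^*}$. By the Arens-Kelley theorem (see \cite[\S2.3]{FJ}) every such point has the form $\tau\delta_t|_X$ with $\tau\in\T$ and $t\in L$.
\end{proof}

\begin{theorem}\label{t subalgebras} Let $A$ be a closed subalgebra of $C_0(L)$ and let $Y$ be a Banach space. Every weak-2-local isometry $\Delta:A\to Y$ is linear.
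\end{theorem}

\begin{proof} We may assume that $A\neq\{0\}$. By Lemma \ref{l extreme} and Proposition \ref{p nonunital}, $\phi\circ\Delta$ is linear for each extreme point $\phi$ of $B_{Y^*}$. By the Krein-Milman theorem these functionals separate the points of $Y$.
\end{proof}

Proposition \ref{p nonunital} also covers isometries whose weights are not unimodular.

\begin{corollary} For $1\le p<\infty$, $p\neq2$, every weak-2-local isometry $\Delta$ on the Hardy space $H^p$ of the unit disc is linear.
\end{corollary}

\begin{proof} Every surjective linear isometry of $H^p$ has the form $f\mapsto w\cdot(f\circ\varphi)$, with $w$ holomorphic and $\varphi$ an automorphism of the disc \cite{For}. For $|z|<1$ the map $\delta_z\circ\Delta$ is Lipschitz on $H^p$, and Proposition \ref{p nonunital} applies to its restriction to the disc algebra. Since that algebra is dense in $H^p$, the map $\delta_z\circ\Delta$ is linear.
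\end{proof}

\section{A self-adjoint variant of the Kowalski-S{\l}odkowski theorem}\label{sec:sa}

A non-canonical isometry of $\Lip(E)$ can turn an evaluation into a difference $\delta_s-\delta_t$. This functional is not a multiple of a character, but it is real on real functions. That turns out to be enough.

\begin{proposition}\label{p real} Let $X$ be a complex normed space, let $V$ be a real subspace with $X=V+iV$, and let $\Gamma$ be the set of complex linear functionals on $X$ which are real on $V$. If $\Delta:X\to\C$ is continuous and 2-locally in $\C\Gamma$, then $\Delta$ is linear.
\end{proposition}

\begin{proof} Fix $f,g\in V$ and define $\Delta_0(z,w)=\Delta(zf+wg)$ on $\C^2$. It suffices to show that $\Delta_0$ is linear. Indeed, this gives $\Delta(f+g)=\Delta(f)+\Delta(g)$ and $\Delta(f+ig)=\Delta(f)+i\Delta(g)$ for all $f,g\in V$, so $\Delta$ is additive, and we know that it is homogeneous.\smallskip

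We may assume that the closed set $S=\Delta_0^{-1}(1)$ is not empty. Consider $q(z,w)=\im(z\overline{w})$, a non-degenerate real quadratic form on $\C^2=\R^4$. If $\xi,\eta\in S$ and $\xi-\eta=(z,w)$, the hypothesis gives real numbers $s=\gamma(f)$ and $t=\gamma(g)$, not both zero, with $sz+tw=0$. Hence
$$q(\xi-\eta)=0\qquad(\xi,\eta\in S).$$
Fix $\xi_0\in S$ and let $P$ be the real span of $S-\xi_0$. For $u,v\in S-\xi_0$ we have $q(u)=q(v)=q(u-v)=0$. So the symmetric bilinear form associated with $q$ vanishes on $P\times P$, and therefore $\dim_\R P\le2$.\smallskip

Let $\xi\in S$ and choose $v\in\C^2\setminus\C\xi$. The map
$$\lambda\mapsto\frac{\xi+\lambda v}{\Delta_0(\xi+\lambda v)}$$
is a continuous injection of a small disc about $0$ into $S\subseteq\xi_0+P$, and it sends $0$ to $\xi$. By invariance of domain, $\dim_\R P=2$ and $S$ is a neighbourhood of $\xi$ in $\xi_0+P$. Being open and closed in this plane, $S$ equals $\xi_0+P$.\smallskip

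Suppose that $P\neq iP$. Then the complex subspace $P\cap iP$ is zero, so $\C^2=P\oplus iP$ and $\xi_0=a+ib$ with $a,b\in P$. Both $ib$ and $b+ib$ belong to $S$, which gives the absurd equalities $i\Delta_0(b)=1=(1+i)\Delta_0(b)$. Hence $S$ is a complex affine line. It misses the origin, so $S=\ell^{-1}(1)$ for a complex linear functional $\ell$. By homogeneity, $\Delta_0=\ell$.
\end{proof}

A space of functions is \emph{self-adjoint} if it is closed under complex conjugation. The next theorem requires no product, no constant functions and no separation of points.

\begin{theorem}\label{t selfadjoint} Let $X$ be a closed self-adjoint subspace of $C_0(L)$ and let $Y$ be a Banach space. Every weak-2-local isometry $\Delta:X\to Y$ is linear.
\end{theorem}

\begin{proof} We may assume that $X\neq\{0\}$. Let $V$ be the set of real-valued functions in $X$. Then $X=V+iV$ and each $\delta_t$ is real on $V$. By Lemma \ref{l extreme} and Proposition \ref{p real}, $\phi\circ\Delta$ is linear for each extreme point $\phi$ of $B_{Y^*}$, and these functionals separate the points of $Y$.
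\end{proof}

This will settle the case of $\|.\|_L$. For $\|.\|_s$ we need one fact about surjective isometries. Its proof has two steps: the first is due to Hatori and Oi \cite{HO} for compact spaces, and the second is essentially a case of a theorem of K. Jarosz \cite{Jar}. We include a short direct argument, valid for all metric spaces.

\begin{lemma}\label{l sum} Let $E$ be a metric space and let $T$ be a surjective linear isometry of $(\Lip(E),\|.\|_s)$. There is $\tau\in\T$ such that $\tau T$ maps real-valued functions to real-valued functions.
\end{lemma}

\begin{proof} \emph{Step 1.} Let $u=T(1)$, $r=\|u\|_\infty>0$ and $\Sigma=\overline{u(E)}$. Multiplying $T$ by an element of $\T$, we may assume that $r\in\Sigma$. We show that $u=1$.

For every $f$ there is $\lambda\in\T$ with $\|1+\lambda f\|_s=1+\|f\|_s$. Since $T$ is onto, for every $g\in\Lip(E)$ there is $\lambda\in\T$ with
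\begin{equation}\label{eq spear}
\|u+\lambda g\|_\infty=r+\|g\|_\infty\quad\hbox{and}\quad L(u+\lambda g)=L(u)+L(g).
\end{equation}
Suppose that $v=\re u$ is not constant, and take $g=v+c$, where $c\in\C$ and $\re c>0$. The function $z\mapsto|\re z+c|$ attains its maximum on $\Sigma$ only at $z=r$. So the first equality in \eqref{eq spear} forces $\lambda(r+c)=|r+c|$. Let $D$ be the closure of the set of quotients $(u(s)-u(t))/d(s,t)$, $s\neq t$. The second equality gives $w\in D$ with $|w+\lambda\re w|=L(u)+L(v)$. Hence $|w|=L(u)$, $|\re w|=L(v)>0$, and $\lambda\re w=\frac{L(v)}{L(u)}w$. Taking real parts we get
$$\frac{L(v)}{L(u)}=\re\lambda=\frac{r+\re c}{|r+c|}.$$
This cannot hold for all $c$. So $v\equiv r$. As $|u|\le r$ and $\|u\|_s=1$, we conclude that $u\equiv r=1$.\smallskip

\emph{Step 2.} For $\zeta\in\T$ put $H_f(\zeta)=\sup_E\re(\overline{\zeta}f)$, which is the limit of $\|f+t\zeta\|_\infty-t$ as $t\to+\infty$. Since $T(1)=1$, we have
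\begin{equation}\label{eq support}
H_{Tf}(\zeta)+L(Tf)=H_f(\zeta)+L(f)\qquad(f\in\Lip(E),\ \zeta\in\T).
\end{equation}
We claim that $L(Tf)\le L(f)$. After adding a constant to $f$ we may assume that $\re f\le0$ and $0\in\overline{f(E)}$. For $0<\theta<\pi/2$ let $g=f-(\tan\theta)|f|$. Then $0\in\overline{g(E)}$, $\re g\le0$, and
$$\re(e^{\mp i\theta}g)=\cos\theta\,\re f-\sin\theta\,|f|\pm\sin\theta\,\im f\le0.$$
So $H_g$ vanishes at $1$ and at $e^{\pm i\theta}$. By \eqref{eq support}, $H_{Tg}$ equals $\kappa=L(g)-L(Tg)$ at these three points. The inequality
$$2\cos\theta\,H_{Tg}(1)\le H_{Tg}(e^{i\theta})+H_{Tg}(e^{-i\theta})$$
now gives $\kappa\geq0$. Letting $\theta\to0$ proves the claim.

The claim applies to $T^{-1}$ too, so $L(Tf)=L(f)$, and $H_{Tf}=H_f$ by \eqref{eq support}. Finally, $f$ is real-valued if and only if $H_f(i)=H_f(-i)=0$.
\end{proof}

\begin{theorem}\label{t Lip} Let $E$ be any metric space, let $\Lip(E)$ carry either $\|.\|_L$ or $\|.\|_s$, and let $Y$ be a Banach space. Every weak-2-local isometry $\Delta:\Lip(E)\to Y$ is linear.
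\end{theorem}

\begin{proof} Consider first $\|.\|_L$. Let $\widetilde{E}=\{(s,t)\in E^2:s\neq t\}$. De Leeuw's map sends $f$ to the function on $E\sqcup\widetilde{E}$ which equals $f$ on $E$ and $(f(s)-f(t))/d(s,t)$ on $\widetilde{E}$. It is a linear isometry onto a closed self-adjoint subspace of $\ell_\infty(E\sqcup\widetilde{E})$, which is a $C(K)$ space. So Theorem \ref{t selfadjoint} applies.\smallskip

Now consider $\|.\|_s$. The set $\Iso(\Lip(E),Y)$ is not empty, so we may assume that $Y=\Lip(E)$. For $t\in E$ the map $\delta_t\circ\Delta$ is 1-Lipschitz. By Lemma \ref{l sum} it satisfies the hypothesis of Proposition \ref{p real}, with $V$ the space of real-valued functions. Hence it is linear for every $t$, and so is $\Delta$.
\end{proof}

\begin{remark} The first half of the proof applies equally to the space $\Lip_0(E)$ of Lipschitz functions vanishing at a base point, normed by $L(\cdot)$, and to all closed self-adjoint subspaces of $\Lip_0(E)$ or of $(\Lip(E),\|.\|_L)$, such as the little Lipschitz spaces.
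\end{remark}

\section{A nonlinear 2-local isometry on a separable Banach space}\label{sec:G}

Everything in this section holds, with the same proofs, over $\R$ and over $\C$. We start with a nonlinear functional. The function
$$\rho_0(z,w)=\frac{z^2\overline{w}}{|z|^2+|w|^2},\qquad\rho_0(0,0)=0,$$
is homogeneous. It is Lipschitz, because its real derivative is bounded off the origin. It is not additive, because it vanishes on both axes but not at $(1,1)$. Composing with two independent functionals and rescaling, we get on any Banach space $X$ of dimension at least two a homogeneous, non-additive, $\frac12$-Lipschitz function $\rho$. Since
$$|a\rho(x)+b\rho(y)|=|\rho(ax)-\rho(-by)|\le\tfrac12\|ax+by\|,$$
the Hahn-Banach theorem gives, for all $x,y\in X$, a functional $\gamma\in X^*$ with
\begin{equation}\label{eq gamma}
\|\gamma\|\le\tfrac12,\qquad\gamma(x)=\rho(x),\qquad\gamma(y)=\rho(y).
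\end{equation}

\begin{remark} This already shows that Theorems \ref{t subalgebras} and \ref{t selfadjoint} do not extend to all subspaces of $C(K)$. On $X=\ell_2^3$ let $\Delta(x)=\rho(x)e$ with $\|e\|=1$. Given $x,y$ and $\|\phi\|=1$, add to $\phi(e)\gamma$ a functional vanishing at $x$ and $y$ so that the sum has norm one. The sum equals $\phi\circ T$ for a unitary $T$. So $\Delta$ is a nonlinear weak-2-local isometry.
\end{remark}

A genuine 2-local isometry requires more work. A linear map $\theta$ is an \emph{$\eta$-isometry} if $(1+\eta)^{-1}\|v\|\le\|\theta v\|\le(1+\eta)\|v\|$ for all $v$. A separable Banach space $X$ is a \emph{Gurari\u{\i} space} if for every finite-dimensional $F\subseteq X$, every finite-dimensional Banach space $V\supseteq F$ and every $\eta>0$, there is an $\eta$-isometry $V\to X$ which is the identity on $F$. We need the following known fact.

\begin{theorem}\label{t univ}{\rm(see \cite{Gur,KuSo}, and \cite{Lup} for both scalar fields)} There is a Gurari\u{\i} space $\G$, and it contains a linearly isometric copy of every separable Banach space. $\hfill\Box$
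\end{theorem}

A subspace $X\subseteq Y$ has \emph{property $U$} if each norm-one functional on $X$ has a unique norm-one extension to $Y$. This relation is transitive. If $S:Z\to Z'$ is linear and $\|S\|<1$, then
\begin{equation}\label{eq graph}
z\mapsto(z,Sz)\hbox{ embeds $Z$ isometrically in $Z\oplus_\infty Z'$ with property $U$.}
\end{equation}
Indeed, $\|\phi\|+\|\phi'\|=1=\|\phi+\phi' S\|$ forces $\phi'=0$.

\begin{lemma}\label{l tower} Let $Y_1$ be the $\ell_\infty$-sum of $\G$ and the scalar field. There is a Gurari\u{\i} space $Y$ which contains $Y_1$ with property $U$.
\end{lemma}

\begin{proof} Given $Y_n$, choose a linear isometry $J_n:Y_n\to\G$, put $r_n=n/(n+1)$ and $Y_{n+1}=Y_n\oplus_\infty\G$, and identify $y\in Y_n$ with $(y,r_nJ_ny)$. Let $Y$ be the completion of $\bigcup_nY_n$. By \eqref{eq graph}, $Y_1$ has property $U$ in each $Y_n$, and hence in $Y$.\smallskip

Let $F\subseteq V$ be finite-dimensional and let $\eta>0$. Every contraction $u:F\to\G$ extends to $V$ with norm at most $1+\eta$. To see this, apply the definition of $\G$ to the push-out $(u(F)\oplus_1V)/\{(uf,-f):f\in F\}$, which contains $u(F)$ isometrically. The same extension property therefore holds for each $Y_n$.\smallskip

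Suppose first that $F\subseteq Y_n$; then we may take $n$ as large as we wish. Extend the inclusion to $\alpha:V\to Y_n$ with $\|\alpha\|\le1+\eta$, and extend $J_n|_F$ to an $\eta$-isometry $\beta:V\to\G$. The map $\theta=(\alpha,r_n\beta):V\to Y_{n+1}$ is the identity on $F$, and $r_n(1+\eta)^{-1}\|v\|\le\|\theta v\|\le(1+\eta)\|v\|$. This verifies the definition for such $F$.\smallskip

For an arbitrary $F\subseteq Y$, fix a projection $\Pi$ of $V$ onto $F$. Given $\eta<1$, choose $n$ and a linear $j:F\to Y_n$ with $\|jf-f\|\le\eta\|f\|$. The push-out $V'$ of $V$ and $F+j(F)$ over $F$ contains both spaces isometrically. By the previous case there is an $\eta$-isometry $\theta:V'\to Y$ fixing $j(F)$ pointwise, and then $\|\theta f-f\|\le3\eta\|f\|$ on $F$. The map $v\mapsto\theta v+\Pi v-\theta\Pi v$ on $V$ is the identity on $F$ and lies within $3\eta\|\Pi\|$ of $\theta|_V$. Since $\eta$ is arbitrary, $Y$ is a Gurari\u{\i} space.
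\end{proof}

The main step is a uniqueness theorem in which a finite-dimensional subspace is fixed exactly, and not just approximately. We use a back-and-forth argument with amalgams, in the spirit of W. Kubi\'s and S. Solecki \cite{KuSo}. The relevance of unique Hahn-Banach extensions to the orbits in $\G$ is known from the work of I. Ben Yaacov and C.W. Henson \cite{BH} on generic orbits. Here the subspace need not be generic.

\begin{proposition}\label{p exact} Let $X\subseteq Y$ be Gurari\u{\i} spaces such that $X$ has property $U$ in $Y$. For every finite-dimensional $E\subseteq X$ there is $T\in\Iso(X,Y)$ which is the identity on $E$.
\end{proposition}

\begin{proof} For $(\psi,\phi)\in X^*\times Y^*$ put $N(\psi,\phi)=\|\psi|_E\|$. This is a weak$^*$ continuous seminorm. Call a weak$^*$ compact absolutely convex set $R\subseteq B_{X^*}\times B_{Y^*}$ a \emph{coupling} if
\begin{enumerate}[(i)]
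\item $R$ projects onto $B_{X^*}$ and onto $B_{Y^*}$;
\item $\psi|_E=\phi|_E$ for all $(\psi,\phi)\in R$;
\item both projections are injective on $R\cap\{N=1\}$.
\end{enumerate}
By property $U$, the set $\{(\phi|_X,\phi):\phi\in B_{Y^*}\}$ is a coupling. Each coupling defines a seminorm
$$p_R(x,y)=\max\{|\psi(x)+\phi(y)|:(\psi,\phi)\in R\}$$
on $X\oplus Y$, which satisfies
\begin{equation}\label{eq amalgam}
p_R(x,0)=\|x\|,\quad p_R(0,y)=\|y\|,\quad p_R(e,-e)=0\quad(e\in E).
\end{equation}

\emph{Claim.} Let $R$ be a coupling, let $F\subseteq X$ and $G\subseteq Y$ be finite-dimensional subspaces containing $E$, and let $0<\varepsilon<1$. There are a coupling $R'$ and a linear map $\theta:G\to X$ with $\|\theta\|\le2$ such that, for $f\in F$ and $g\in G$,
\begin{equation}\label{eq claim}
p_{R'}(\theta g,-g)\le2\varepsilon\|g\|,\qquad p_{R'}(f,g)\le p_R(f,g)+3\varepsilon(\|f\|+\|g\|).
\end{equation}

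To prove it, we first enlarge $F$ and choose $0<\delta<1$ so that, for all $(\psi,\phi),(\psi',\phi')\in R$,
\begin{equation}\label{eq modulus}
\|\psi|_E\|\ge1-\delta\ \hbox{ and }\ \|(\psi-\psi')|_F\|\le\delta\ \Longrightarrow\ \|(\phi-\phi')|_G\|<\varepsilon.
\end{equation}
This is possible by compactness. The pairs violating \eqref{eq modulus} form closed subsets of $R\times R$ which decrease as $F$ grows and $\delta$ decreases, and by (iii) these sets have empty intersection.\smallskip

Let $V$ be the quotient of $(F\oplus G,p_R)$ by the null space of the seminorm. By \eqref{eq amalgam}, $V$ contains $F$ and $G$ isometrically, with their copies of $E$ identified. By the bipolar theorem, every element of $B_{V^*}$ is induced by an element of $R$. Put $\eta=\varepsilon\delta/6$, and take an $\eta$-isometry $\theta:V\to X$ which is the identity on $F$. Let $R_1=R\cap\{N\ge1-\delta\}$, and let $R_2$ be the set of all $(\psi,\phi)\in B_{X^*}\times B_{Y^*}$ such that
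$$\psi|_E=\phi|_E,\qquad\|\psi|_E\|\le1-\delta,\qquad\|(\psi\theta-\phi)|_G\|\le\varepsilon.$$
Let $R'$ be the weak$^*$ closed absolutely convex hull of $R_1\cup R_2$.\smallskip

Clearly $R'$ satisfies (ii). Both $R$ and $R_2$ are compact and absolutely convex, so $R'\subseteq\operatorname{conv}(R\cup R_2)$. As $N\le1-\delta$ on $R_2$, we get $R'\cap\{N=1\}\subseteq R$, and (iii) follows.\smallskip

For (i) we use the following correction. Let $\ell$ be a functional on a space containing $E$, with $\|\ell\|\le1+\eta$ and $\|\ell|_E\|\le1-\delta$. Let $\ell_0$ be a norm-preserving extension of $\ell|_E$, and put $\ell'=(1-\frac{\varepsilon}{6})\ell+\frac{\varepsilon}{6}\ell_0$. Then
$$\ell'|_E=\ell|_E,\qquad\|\ell'\|\le1+\eta-\varepsilon\delta/6=1,\qquad\|\ell-\ell'\|\le\varepsilon/2.$$
Functionals in $B_{X^*}$ or $B_{Y^*}$ whose norm on $E$ is at least $1-\delta$ already occur in $R_1$. If $\psi\in B_{X^*}$ and $\|\psi|_E\|\le1-\delta$, we correct $\ell=\psi\theta|_G$ and extend $\ell'$ to $\phi\in B_{Y^*}$. If $\phi\in B_{Y^*}$ and $\|\phi|_E\|\le1-\delta$, we extend $\phi|_G$ to $\omega\in B_{V^*}$, correct $\ell=\omega\theta^{-1}$ on $\theta(V)$, and extend $\ell'$ to $\psi\in B_{X^*}$; then $\|\psi\theta-\omega\|\le(1+\eta)\varepsilon/2\le\varepsilon$. In both cases $(\psi,\phi)\in R_2$. So $R'$ is a coupling.\smallskip

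Now let $(\psi,\phi)\in R_1$. The functional $(1+\eta)^{-1}\psi\theta\in B_{V^*}$ is induced by some $(\psi',\phi')\in R$. Then $\|(\psi-\psi')|_F\|\le\eta\le\delta$ and $\|(\psi\theta-\phi')|_G\|\le\eta\le\varepsilon$. By \eqref{eq modulus},
$$\|(\psi\theta-\phi)|_G\|\le2\varepsilon.$$
This inequality also holds on $R_2$, and hence on $R'$. It gives the first part of \eqref{eq claim}. It also gives, for $(\psi,\phi)\in R'$,
$$|\psi(f)+\phi(g)|\le|\psi\theta(f+g)|+2\varepsilon\|g\|\le(1+\eta)p_R(f,g)+2\varepsilon\|g\|,$$
which implies the second part. The Claim is proved.\smallskip

The definition of a coupling is symmetric, so the Claim also holds with $X$ and $Y$ exchanged. We apply it in the two directions alternately. At step $n$ we use $\varepsilon=2^{-n}$ and subspaces $F_n$, $G_n$, and we obtain a new coupling and a map $\theta_n$. The subspaces are chosen increasing, with dense unions, and so that the range of $\theta_n$ lies in $F_{n+1}$ or in $G_{n+1}$, according to the direction. Let $p$ be a pointwise cluster point of the resulting seminorms; it exists by Tychonoff's theorem. Then $p$ is a seminorm satisfying \eqref{eq amalgam}. If $\theta_n$ maps $G_n$ into $X$, then \eqref{eq claim} gives
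$$p(\theta_ng,-g)\le2\cdot2^{-n}\|g\|+\sum_{k>n}9\cdot2^{-k}\|g\|=11\cdot2^{-n}\|g\|\qquad(g\in G_n),$$
and the symmetric estimate holds at the other steps. So, in the normed space associated with $(X\oplus Y,p)$, the isometric copies of $X$ and $Y$ have the same closure. Being complete, they coincide. The equation $p(x,-Tx)=0$ therefore defines $T\in\Iso(X,Y)$, and $T$ is the identity on $E$ by \eqref{eq amalgam}.
\end{proof}

\begin{theorem}\label{t Gurarii} The real and the complex Gurari\u{\i} spaces admit 2-local isometries which are not additive, and in particular not affine.
\end{theorem}

\begin{proof} Take $Y_1\subseteq Y$ as in Lemma \ref{l tower}, and let $\rho$ be the function on $\G$ constructed at the start of this section. The map
$$\Delta:\G\to Y,\qquad\Delta(x)=(x,\rho(x))\in Y_1,$$
vanishes at $0$ and is not additive. Given $x,y\in\G$, choose $\gamma$ as in \eqref{eq gamma} and put $J(v)=(v,\gamma(v))$. By \eqref{eq graph}, $J$ is a linear isometry and $J(\G)$ has property $U$ in $Y_1$, hence in $Y$. Proposition \ref{p exact} provides $T\in\Iso(J(\G),Y)$ fixing $Jx$ and $Jy$. Then $TJ\in\Iso(\G,Y)$ agrees with $\Delta$ at $x$ and at $y$. So $\Delta$ is a 2-local isometry. Composing it with the inverse of any element of $\Iso(\G,Y)$ gives the required map on $\G$.
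\end{proof}

\section{$n$-local automorphisms need not be $(n+1)$-local}\label{sec:n}

We return to complex scalars and to Problem \ref{pb HMOT}. As in M. Gy\H{o}ry's non-surjective example \cite{Gy}, we shift along countably many members of an uncountable family of identical pieces. Dimension theory will ensure that this is possible for $n$ functions but not for $n+1$.

\begin{theorem}\label{t nlocal} For every $n\ge1$ there are a compact Hausdorff space $K$ and a unital algebra endomorphism $\Delta$ of $C(K)$ which is an $n$-local automorphism but not an $(n+1)$-local isometry.
\end{theorem}

\begin{proof} Let $M=[0,1]^{2n+1}$, and let $\mathcal{C}$ be the set of compact connected subsets of $M$ with more than one point. By Hurewicz's theorem \cite[Theorem VI.7]{HW}, a continuous map $M\to\R^{2n}$ has a fibre of positive dimension. A compact metric space of positive dimension is not totally disconnected. Hence
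\begin{equation}\label{eq Hurewicz}
\hbox{every continuous map $M\to\C^n$ is constant on some $C\in\mathcal{C}$.}
\end{equation}

Choose $a_C\in C$ for each $C\in\mathcal{C}$. Let $P$ be the set of all $(m,x)\in M\times\prod_{C\in\mathcal{C}}C$ with this property: if $x_C\neq a_C$, then $m=a_C$ and $x_{C'}=a_{C'}$ for all $C'\neq C$. The set $P$ is closed in the product. It consists of a copy of $M$ with a copy of each $C$ attached at $a_C$, so it is connected. Define continuous maps $\pi,\pi_C:P\to M$ by
$$\pi(m,x)=m,\qquad\pi_C(m,x)=m+x_C-a_C.$$
Thus $\pi$ collapses all the attached copies, while $\pi_C$ maps the copy of $C$ onto $C\subseteq M$ and collapses the others. All fibres of $\pi$ are connected. For $b\in C\setminus\{a_C\}$, the fibre $\pi_C^{-1}(b)$ is the union of $\pi^{-1}(b)$ and one further point, so it is disconnected. Also, $F\circ\pi_C=F\circ\pi$ for every map $F$ on $M$ which is constant on $C$.\smallskip

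Let $I$ be an uncountable set. Give $\mathcal{C}\times I$ the discrete topology, put $Z=\mathcal{C}\times I\times P$, and let $Z\cup\{\infty\}$ be its one-point compactification. Define the compact space
$$K=\{(\pi_C(p),(C,i,p)):(C,i,p)\in Z\}\ \cup\ (M\times\{\infty\})\ \subseteq\ M\times(Z\cup\{\infty\}).$$
We identify $K$ with $Z\cup M$, and write $r:K\to M$ for the retraction given by the first coordinate. The components of $K$ are the open sets $P_{C,i}=\{(C,i)\}\times P$ and the set $M$, which is not open. Let $K'=K\sqcup P$, and let $\varphi:K'\to K$ be the identity on $K$ and equal to $\pi$ on $P$.\smallskip

We claim that for each continuous $F:K\to\C^n$ there is a homeomorphism $h:K'\to K$ with $F\circ h=F\circ\varphi$. The map $F-F\circ r$ vanishes on $M$, so its restriction to $Z$ vanishes at infinity. Hence it is zero on all but countably many of the sets $P_{C,i}$. By \eqref{eq Hurewicz}, choose $C$ on which $F|_M$ is constant. Then choose distinct $i_1,i_2,\ldots\in I$ such that $F=F\circ r$ on each $P_{C,i_k}$. We have
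$$F(C,i_k,p)=F(\pi_C(p))=F(\pi(p))\qquad(p\in P,\ k\geq1).$$
Let $h$ send $p\in P$ to $(C,i_1,p)$, send $(C,i_k,p)$ to $(C,i_{k+1},p)$, and fix all other points. Then $h$ is a bijection and $F\circ h=F\circ\varphi$. It is continuous on $P$. It is continuous on $K$ because there it preserves $r$ and restricts to a proper self-map of $Z$. By compactness, $h$ is a homeomorphism, and the claim follows.\smallskip

Fix one homeomorphism $h_0:K'\to K$, and define $\Delta(f)=f\circ\varphi\circ h_0^{-1}$. By the claim, $\Delta$ agrees at any $n$ given functions with an automorphism $f\mapsto f\circ h\circ h_0^{-1}$.\smallskip

Finally, consider the injection $J:M\to\C^{n+1}$ given by
$$J(m)=(m_1+im_2,\ \ldots,\ m_{2n-1}+im_{2n},\ 1+m_{2n+1}).$$
Suppose that $\Delta$ agrees with a surjective linear isometry at the $n+1$ coordinates of $J\circ r$. By the Banach-Stone theorem there are a homeomorphism $h:K'\to K$ and a unimodular function $u$ on $K'$ such that $J\circ r\circ\varphi=u\cdot(J\circ r\circ h)$. The last coordinate of $J$ is positive, so $u=1$, and therefore $r\circ\varphi=r\circ h$. Since $P$ is an open component of $K'$, $h$ maps it onto some $P_{C,i}$. This gives $\pi=\pi_C\circ h'$ for a homeomorphism $h'$ of $P$, which is impossible because $\pi$ has connected fibres and $\pi_C$ does not.
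\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} I. Ben Yaacov, C.W. Henson, Generic orbits and type isolation in the Gurarij space, \emph{Fund. Math.} \textbf{237} (2017), 47--82.

\bibitem{FJ} R.J. Fleming, J.E. Jamison, \emph{Isometries on Banach spaces: function spaces}, Chapman \& Hall/CRC, Boca Raton, 2003.

\bibitem{For} F. Forelli, The isometries of $H^p$, \emph{Canad. J. Math.} \textbf{16} (1964), 721--728.

\bibitem{Gur} V.I. Gurari\u{\i}, Spaces of universal placement, isotropic spaces and a problem of Mazur on rotations of Banach spaces, \emph{Sibirsk. Mat. Zh.} \textbf{7} (1966), 1002--1013.

\bibitem{Gy} M. Gy\H{o}ry, 2-local isometries of $C_0(X)$, \emph{Acta Sci. Math. (Szeged)} \textbf{67} (2001), 735--746.

\bibitem{HMOT} O. Hatori, T. Miura, H. Oka, H. Takagi, 2-local isometries and 2-local automorphisms on uniform algebras, \emph{Int. Math. Forum} \textbf{2} (2007), 2491--2502.

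\bibitem{HO} O. Hatori, S. Oi, Isometries on Banach algebras of vector-valued maps, \emph{Acta Sci. Math. (Szeged)} \textbf{84} (2018), 151--183.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{Jar} K. Jarosz, Isometries in semisimple, commutative Banach algebras, \emph{Proc. Amer. Math. Soc.} \textbf{94} (1985), 65--71.

\bibitem{JV} A. Jim\'enez-Vargas, M. Villegas-Vallecillos, 2-local isometries on spaces of Lipschitz functions, \emph{Canad. Math. Bull.} \textbf{54} (2011), 680--692.

\bibitem{KS} S. Kowalski, Z. S{\l}odkowski, A characterization of multiplicative linear functionals in Banach algebras, \emph{Studia Math.} \textbf{67} (1980), 215--223.

\bibitem{KuSo} W. Kubi\'s, S. Solecki, A proof of uniqueness of the Gurari\u{\i} space, \emph{Israel J. Math.} \textbf{195} (2013), 449--456.

\bibitem{LPWW} L. Li, A.M. Peralta, L. Wang, Y.-S. Wang, Weak-2-local isometries on uniform algebras and Lipschitz algebras, \emph{Publ. Mat.} \textbf{63} (2019), 241--264; arXiv:1705.03619.

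\bibitem{Lup} M. Lupini, Fra\"{\i}ss\'e limits in functional analysis, \emph{Adv. Math.} \textbf{338} (2018), 93--174.

\bibitem{MR} J. Mashreghi, T. Ransford, A Gleason-Kahane-\.Zelazko theorem for modules and applications to holomorphic function spaces, \emph{Bull. Lond. Math. Soc.} \textbf{47} (2015), 1014--1020.

\bibitem{Mori} M. Mori, On 2-local nonlinear surjective isometries on normed spaces and C$^*$-algebras, \emph{Proc. Amer. Math. Soc.} \textbf{148} (2020), 2477--2485; arXiv:1907.02172.

\bibitem{Oi} S. Oi, A generalization of the Kowalski-S{\l}odkowski theorem and its application to 2-local maps on function spaces, arXiv:1903.11424.

\bibitem{Sem} P. \v{S}emrl, Local automorphisms and derivations on $B(H)$, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 2677--2680.

\bibitem{Wea} N. Weaver, Isometries of noncompact Lipschitz spaces, \emph{Canad. Math. Bull.} \textbf{38} (1995), 242--249.

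\end{thebibliography}

\end{document}
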